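# Maximum matching and determinants on minor-free graphs in polynomial time and square-root space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study polynomial-time algorithms whose working memory is much smaller than their read-only input. On planar graphs, about $\sqrt n$ bits are known to suffice for reachability, shortest paths and bipartite perfect matching. For matching in non-bipartite planar graphs, no bound of the form $O(n^{1-\delta})$ was known. We give deterministic polynomial-time algorithms for:

- finding a maximum matching in a $K_h$-minor-free graph, also with polynomially bounded weights, using $O(h\sqrt n\log^{3/2}n)$ bits;
- computing the determinant and the rank of an integer matrix, given a path decomposition of width $k$, using $O(k\log L)$ bits, where $L$ is the input length;
- counting the perfect matchings of a planar graph using $O(\sqrt n\log^{3/2}n)$ bits.

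The graph algorithms need no embedding or decomposition on input. The matching algorithm works in strongly sublinear space on every subgraph-closed class with strongly sublinear separators. Finally, we show that lowering the exponent $1/2$ for determinants of planar matrices would put general directed reachability in polynomial time and strongly sublinear space, which is a long-standing open problem.

## 1 Introduction

Many basic problems have one algorithm that is fast and another that uses little memory, but no known algorithm with both properties. The standard example is directed reachability. Breadth-first search takes linear time and space, while Savitch's algorithm takes $O(\log^2n)$ space and superpolynomial time. Wigderson [35] asked whether polynomial time and $O(n^{1-\delta})$ space can be achieved together, for some $\delta>0$. The best known space bound in polynomial time is $n/2^{\Theta(\sqrt{\log n})}$, due to Barnes, Buss, Ruzzo and Schieber [8].

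Much more is known for graphs with small separators. Planar directed reachability was solved in polynomial time and $O(n^{1/2+\varepsilon})$ space by Imai et al. [22], and then in $\tilde O(\sqrt n)$ space by Asano et al. [5]. Chakraborty and Tewari [11] obtained the bound $O(n^{1/2+\varepsilon})$ for planar shortest paths and for perfect matching in *bipartite* planar graphs. Their matching algorithm computes distances in the dual graph, and this reduction requires a bipartition. Datta et al. [15] point out the lack of deterministic space-efficient algorithms for maximum matching in non-bipartite graphs, even planar ones. To our knowledge, no polynomial-time algorithm with $O(n^{1-\delta})$ space was known even for deciding whether a planar graph has a perfect matching, and even if randomness is allowed.

The natural approach is through the Tutte matrix, and it meets two obstacles. First, eliminating one side of a separator of size $k$ leaves a dense $k\times k$ matrix, which already has $n$ entries when $k=\sqrt n$. Second, the Tutte matrix needs a suitable value for every edge, and there is no room to store these values. In this paper we remove both obstacles.

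**Our contribution.** Throughout, the input is read-only, the output is write-only, and space means the number of bits of working memory. All our algorithms are deterministic. The main result is the following.

**Theorem 1.1.** *There is an algorithm that, given $h$ and a $K_h$-minor-free graph on $n$ vertices with integer edge weights of absolute value at most $W\ge1$, outputs a maximum-weight matching in time $(nW)^{O(1)}$ and space $O(h\sqrt{n\log n}\cdot\log(nW))$.*

The exponent of the running time does not depend on $h$. Unit weights give a maximum-cardinality matching. Replacing each weight $w(e)$ by $nW+1-w(e)$ gives a minimum-weight perfect matching whenever a perfect matching exists.

The proof has three parts. The first computes a shallow elimination forest, which records a recursive decomposition along separators (see Section 2).

**Theorem 1.2.** *An elimination forest of depth at most $d$ of an $n$-vertex graph $G$ can be computed in polynomial time and space $O(d\log n)$ in each of the following settings:*

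*(a) $G$ is $K_h$-minor-free, $h$ is given, and $d=O(h\sqrt{n\log n})$;*

*(b) $G$ belongs to a fixed subgraph-closed class with strongly sublinear separators, and $d=O(n^{1-\delta})$ for some $\delta>0$ depending on the class;*

*(c) $G$ is given with a tree decomposition of width $k\ge1$ and polynomial size, and $d=O(k\log n)$.*

The second part concerns linear algebra. Gaussian elimination along a path decomposition of width $k$ keeps $\Theta(k^2)$ field elements in memory. We show that $O(k)$ elements suffice, with no assumption on pivots or cancellations.

**Theorem 1.3.** *Suppose we are given a square matrix $A$ over $\mathbb Z[y]$ and a path decomposition of its graph of width $k\ge1$. Let $L$ be the input length. Then $\det A$ can be computed in time $L^{O(1)}$ and space $O(k\log L)$. If $A$ has integer entries, the same bounds hold for computing its rank over $\mathbb Q$ or modulo a given prime, and for solving $Ax=b$ when $A$ is nonsingular and $b$ is an integer vector.*

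The third part finds a matching using determinants. It keeps one number for each level of an elimination forest, and improves these numbers by local search.

**Theorem 1.4.** *Given an $n$-vertex graph with integer edge weights of absolute value at most $W\ge1$ and an elimination forest of depth $d$, one can output a maximum-weight matching in time $(nW)^{O(1)}$ and space $O(d\log(nW))$.*

Theorem 1.1 follows from Theorems 1.2(a) and 1.4. Parts (b) and (c) give maximum matchings in space $O(n^{1-\delta}\log n)$ and $O(k\log^2n)$, respectively. The first two parts also have consequences that do not involve finding a matching.

**Corollary 1.5.** *For an $n\times n$ matrix whose graph is $K_h$-minor-free, the problems of Theorem 1.3 can be solved in polynomial time and space $O(h\sqrt{n\log n}\cdot\log L)$, given $h$ but no decomposition. For fixed $h$, polynomial time and space $O(\sqrt n\log^{3/2}n)$ suffice to count the spanning trees of a $K_h$-minor-free graph, to decide reachability in a $K_h$-minor-free digraph, and to count the perfect matchings of a planar graph.*

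For determinants, improving the exponent $1/2$ would answer Wigderson's question.

**Theorem 1.6.** *Let $0<\delta<1/2$. Suppose that nonsingularity of $n\times n$ integer matrices with a planar graph and entries of absolute value at most $n$ can be decided in polynomial time and space $O(n^{1/2-\delta})$. Then reachability in arbitrary $N$-vertex digraphs can be decided in polynomial time and space $O(N^{1-2\delta})$.*

We claim no such barrier for matching. We also do not optimize the polynomials in the running times, whose degrees are large.

**Related work on separators in small space.** Separators can be computed in polynomial time and $\tilde O(\sqrt n)$ space in planar graphs [22] and in graphs embedded on a fixed surface [20]. For minor-free graphs, Chakraborty et al. [10] solve reachability in space $\tilde O(n^{2/3})$ when a structural decomposition is supplied. Jain and Tewari [23] solve it in space $O(k\log n)$ given a tree decomposition of width $k$.

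We implement the separator algorithm of Plotkin, Rao and Smith [30], which builds on that of Alon, Seymour and Thomas [2]. The step that needs work is replacing its breadth-first searches. For this we use small balls and a set of landmarks hitting them, as in [9, 33], together with McShane's formula for Lipschitz extension.

**Related work on matrix computations.** Determinants can be computed in $O(\log^2n)$ space if the time is unrestricted, and in logarithmic space when the treewidth is constant [6, 17]. Black-box methods such as Wiedemann's [34] run in polynomial time but store vectors of length $n$.

We combine three known tools. Vertex splitting is due to Wilson [36] and was developed by Alon and Yuster [3]. Fomin et al. [18] split vertices along a tree decomposition, and we use a variant of their construction to obtain a band matrix. A band matrix with a nonzero outer diagonal can be treated by the marching, or transfer-matrix, method [7, 27]. Finally, Le Verrier's method obtains a determinant from traces of powers.

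**Related work on maximum matchings.** Perfect matching is in NC for planar graphs [4] and in quasi-NC in general [32]. These results give polylogarithmic space, but not together with polynomial time. Recently, Chakraborty, Datta and Shandilya [12] studied polynomial-time algorithms with catalytic memory. For planar perfect matching they use near-linear catalytic space, and sublinear catalytic space in the bipartite case.

Reusing the same values in different branches of an elimination forest appears in the randomized isolation schemes of Nederlof et al. [29]. Recovering a matching by first matching the separator vertices and then recursing is the scheme of Fomin et al. [18]. Geelen [19] found a maximum-rank evaluation of the Tutte matrix by local search, storing a value for every edge. Our Lemma 5.3 is a weighted counterpart of his optimality criterion. Its proof reads off the blossoms from a maximum spanning tree, as do Cygan, Gabow and Sankowski [14].

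**Outline.** Section 2 fixes the notation and the model. Sections 3, 4 and 5 prove Theorems 1.2, 1.3 and 1.4, respectively, and Section 4 also proves Corollary 1.5. Theorem 1.6 is proved in Section 6. We close with open questions in Section 7.

## 2 Preliminaries

**Notation.** Graphs are simple, vertices are identified with $[n]=\{1,\dots,n\}$, and logarithms are binary. We assume $n\ge2$. We write $X-u$ for $X\setminus\{u\}$, and $V(M)$ for the set of vertices covered by a matching $M$.

A *balanced separator* of an $n$-vertex graph is a vertex set whose removal leaves components with at most $2n/3$ vertices each. A class has *strongly sublinear separators* if, for some $\gamma>0$, its $n$-vertex members have balanced separators of size $O(n^{1-\gamma})$. A *depth-$R$ minor* is a minor whose branch sets induce subgraphs of radius at most $R$.

**Decompositions.** We use the standard definitions of tree and path decompositions [13]. An *elimination forest* of $G$ is a rooted forest $F$ on $V(G)$ in which the endpoints of every edge of $G$ are an ancestor and a descendant. We call them the *upper* and the *lower* endpoint. Roots have depth $1$. We write $F_u$ for the set of descendants of $u$, including $u$. A forest is represented by its parent pointers.

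List the vertices of $F$ in preorder, and assign to each the bag consisting of itself and its ancestors. This gives a path decomposition of $G$ whose width is smaller than the depth of $F$. It is computable from $F$ in logarithmic space.

**Matrices.** The *graph* of an $n\times n$ matrix $A$ has vertex set $[n]$, and distinct $i,j$ are adjacent if $A_{ij}\ne0$ or $A_{ji}\ne0$. The principal submatrix on a set $X$ is $A[X]$. A polynomial is written as the list of all its coefficients, in binary.

For $f/g\in\mathbb Q(y)$ we put $\deg(f/g)=\deg f-\deg g$, and $\deg0=-\infty$. Degrees add under multiplication, and the degree of a sum is at most the largest degree of a summand.

For a skew-symmetric matrix $T$ we have $\det T[X]=(\operatorname{Pf}T[X])^2$. The Pfaffian is $0$ if $|X|$ is odd and $1$ if $X$ is empty. For every $u\in X$,
$$\operatorname{Pf}T[X]=\sum_{v\in X-u}\pm\,T_{uv}\operatorname{Pf}T[X-u-v].\tag{1}$$

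**Computation model.** We compose algorithms by recomputation. When one algorithm needs a bit of the output of another, it runs the other from the start and discards all other output bits. A composition of *constant depth* preserves polynomial time, and the space bounds add up. Data in the memory of the caller may serve as part of the read-only input of a subroutine. All our compositions have constant depth. A *word* consists of logarithmically many bits.

The following tasks can be performed in logarithmic space:

- deciding connectivity in undirected graphs [31];
- iterated multiplication and division with remainder of binary integers [21];
- recovering the binary expansion of an integer in $[0,p_1\cdots p_r)$ from its residues modulo distinct, polynomially bounded primes $p_1,\dots,p_r$ [21].

In particular, once a set of deleted vertices is stored, we have access to the components of the remaining graph and to their sizes.

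## 3 Computing elimination forests

In this section we prove Theorem 1.2. We cannot afford exact breadth-first search. Instead we compute an upper bound on the distance from a root that changes slowly along edges.

**Lemma 3.1.** *Given a connected $n$-vertex graph and a vertex $a$, one can output, in polynomial time and space $O(\sqrt n\log^{3/2}n)$, a function $\varphi$ from vertices to nonnegative integers with $\varphi(a)=0$ and*
$$|\varphi(v)-\varphi(v')|\le8\qquad\text{for every edge }vv',$$
*together with a walk of length at most $\varphi(v)$ from each vertex $v$ to $a$.*

*Proof.* Let $s=\min(n,\lceil\sqrt{n\log n}\rceil)$. Let $N_v$ be the set of the first $s$ vertices discovered by a breadth-first search from $v$. This set can be computed with $O(s)$ words.

We build a set $Z$ of *landmarks* that meets every $N_v$. Repeatedly add the vertex that belongs to the largest number of sets not yet met. Each step meets at least an $s/n$ fraction of these sets, so $|Z|\le(n/s)\ln n+1=O(s)$. We add $a$ to $Z$ and keep $Z$ in memory.

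Let $z(v)$ be the first landmark discovered by the search from $v$, and let $r(v)=\operatorname{dist}(v,z(v))=\operatorname{dist}(v,Z)$. The function $r$ changes by at most $1$ along an edge. Put
$$B(v)=\{u:\operatorname{dist}(u,v)\le r(v)+1\}.$$
This set may be large. However, the ball of radius $\max(r(v)-1,0)$ around $v$ lies in $N_v$, and every vertex of $B(v)$ is within two edges of that ball. Hence with $O(s)$ words we can test whether $u\in B(v)$, and if so find a shortest path between $u$ and $v$.

Define an auxiliary undirected multigraph on $Z$. For every $v$ and every $u\in B(v)$, join $z(v)$ and $z(u)$ by an edge of length
$$r(v)+\operatorname{dist}(v,u)+r(u)\le4r(v)+2.$$
This edge represents a walk of the same length in the input graph. The multigraph is connected, because $B(v)$ contains all neighbors of $v$. We run Dijkstra's algorithm on it from $a$, generating edges on demand. For every landmark we store its distance and the pair $(v,u)$ defining its parent edge.

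Let $g(v)$ be the distance computed for $z(v)$. Then
$$|g(u)-g(v)|\le4r(v)+2\qquad\text{for all }u\in B(v).\tag{2}$$
Define
$$\psi(v)=\min_{u\in B(v)}\bigl(g(u)+7\operatorname{dist}(u,v)\bigr),\qquad\varphi(v)=\psi(v)+r(v).$$
Both functions are computable within the stated bounds, and $\varphi(a)=0$.

Let $u$ attain the minimum for $v$. Comparing with the choice $u=v$ and using (2), we get $7\operatorname{dist}(u,v)\le4r(v)+2$. Hence either $u=v$ or $\operatorname{dist}(u,v)\le r(v)-1$. In both cases $u\in B(v')$ for every neighbor $v'$ of $v$, so $\psi(v')\le\psi(v)+7$. By symmetry, $\psi$ changes by at most $7$ along an edge, and thus $\varphi$ changes by at most $8$.

Finally, walk from $v$ to $u$, then to $z(u)$, and then to $a$ along the walks represented by the parent edges. The length is
$$\operatorname{dist}(u,v)+r(u)+g(u)\le2\operatorname{dist}(u,v)+r(v)+g(u)\le\varphi(v).\qquad\square$$

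We now run the algorithm of Plotkin, Rao and Smith with $\varphi$ in place of the distance.

**Lemma 3.2.** *Let $G$ be an $n$-vertex graph, let $h,\ell$ be positive integers, and put $R=16(\ell\log n+1)$. If $K_h$ is not a depth-$R$ minor of $G$, then a balanced separator of size at most $2n/\ell+h^2R$ can be found in polynomial time with $O(\sqrt{n\log n}+n/\ell+h^2R)$ words.*

*Proof.* We store a set $Y$ and a family $\mathcal Q$ of vertex sets, both initially empty. The members of $\mathcal Q$ are disjoint and pairwise adjacent. Each has at most $hR$ vertices and induces a subgraph of radius at most $R$. By the assumption on $G$, this implies $|\mathcal Q|<h$.

Let $S=Y\cup\bigcup\mathcal Q$. If $S$ is a balanced separator, we output it. Otherwise, let $X$ be the unique component of $G-S$ with more than $2n/3$ vertices. We do not store $X$.

First discard every member of $\mathcal Q$ that has no neighbor in $X$. This does not change $X$. Then apply Lemma 3.1 to $G[X]$ and any vertex $a\in X$, and define the layers
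$$L_i=\{v\in X:\lfloor\varphi(v)/8\rfloor=i\}.$$
Every edge of $G[X]$ joins equal or consecutive layers, so the nonempty layers are $L_0,\dots,L_q$ for some $q$. Let $\lambda_i$ and $\mu_i$ be the total sizes of the layers before and after $L_i$, respectively.

**Case (i):** $\ell|L_i|\le\min(\lambda_i,\mu_i)$ for some $0\le i\le q$. We add $L_i$ to $Y$.

**Case (ii):** there is no such $i$. The indices with $\lambda_i\le\mu_i$ form an initial segment, and each of them satisfies $\lambda_{i+1}>(1+1/\ell)\lambda_i$. Since $\lambda_1\ge1$ and $(1+1/\ell)^\ell\ge2$, there are at most $\ell\log n+1$ such indices. The same bound holds for the other indices by symmetry. Hence $\varphi(v)<8(q+1)\le R$ for all $v\in X$.

For each member of $\mathcal Q$, choose a neighbor of it in $X$, and take the walk from this neighbor to $a$ given by Lemma 3.1. These walks, together with $a$, cover a set of at most $hR$ vertices and of radius at most $R$. The set lies in $X$ and is adjacent to all members of $\mathcal Q$. We add it to $\mathcal Q$.

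In both cases the next set $X$, if it exists, is a proper subset of the current one. So there are at most $n$ iterations. In Case (i) the next set $X$ lies on one side of $L_i$, so $X$ loses at least $\ell|L_i|$ vertices. The last iteration adds at most $n/\ell$ vertices to $Y$. Thus $|Y|\le2n/\ell$ at all times, which gives both the size bound and the space bound. $\square$

*Proof of Theorem 1.2.* For each connected set $C\subseteq V(G)$ we first specify a nonempty balanced separator $S(C)$ of $G[C]$. Let $m=|C|$. If $m=1$, we take $S(C)=C$. Otherwise we proceed as follows.

In setting (a), take $S(C)=C$ if $h\ge\sqrt{m/\log m}$. If not, apply Lemma 3.2 to $G[C]$ with $\ell=\lceil\sqrt{m/\log m}/h\rceil$. In both cases $|S(C)|=O(h\sqrt{m\log m})$.

In setting (b), we use the theorem of Dvořák and Norin [16] that the class has polynomial expansion. That is, for some integer $\kappa\ge1$ and all $R$, every depth-$R$ minor of a member has average degree at most $\kappa(R+1)^\kappa$. Put $\delta=1/(2\kappa+3)$. Apply Lemma 3.2 with $\ell=\lceil m^\delta\rceil$ and $h=\lceil\kappa(R+1)^\kappa\rceil+2$. Then $h^2R=m^{1-2\delta}\log^{O(1)}m$, so $|S(C)|=O(m^{1-\delta})$.

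In setting (c), some bag intersects $C$ in a balanced separator of $G[C]$ [13, Lemma 7.19]. We find the first such bag by trying all of them. Then $|S(C)|\le k+1$.

The forest is defined recursively. For each component $C$, arrange $S(C)$ as a path in increasing order. Below its last vertex, attach the forest of $G[C]-S(C)$. Component sizes shrink by a factor of $2/3$ at each step, so summing the separator sizes along a branch gives the stated depth $d$.

To output the parent of a vertex $v$, we follow only the branch of the recursion that contains $v$. We store the separators found so far, which have at most $d$ vertices in total. The current set $C$ is the component of $v$ after their removal. We compute $S(C)$ and store it, and we repeat until $v\in S(C)$. The parent of $v$ is then the preceding stored vertex, if there is one. The calls to the separator algorithm are made one after another, so the time is polynomial. The space is $O(d)$ words. $\square$

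## 4 Determinants

Section 4.1 treats band matrices over small prime fields. Section 4.2 reduces matrices of small pathwidth to band matrices. In Section 4.3 we pass to the integers and derive Corollary 1.5.

We will use the following identity twice. If $p$ is prime and $f\in\mathbb F_p[t]$ has degree at most $p-2$, then for $0\le j\le p-2$ the coefficient of $t^j$ in $f$ equals
$$-\sum_{t\in\mathbb F_p\setminus\{0\}}f(t)\,t^{-j}.\tag{3}$$
Indeed, the sum of $t^i$ over all nonzero $t$ is $-1$ if $p-1$ divides $i$, and is $0$ otherwise.

### 4.1 Marching through a band matrix

**Lemma 4.1.** *Let $p\ge m+2$ be a prime. Let $A$ be an $m\times m$ matrix over $\mathbb F_p$ with $A_{ij}=0$ whenever $|i-j|\ge c$, where $c\ge1$. Then $\det A$ can be computed in time $p^{O(1)}$ and space $O(c\log p)$.*

*Proof.* We may assume $c\le m$. Let $A(t)$ be obtained from $A$ by writing $t$ in the positions $(i,i+c)$ for $1\le i\le m-c$. These positions lie just outside the band. Then $\det A(t)$ is a polynomial of degree at most $m-c$ with constant term $\det A$. By (3), it suffices to evaluate it at each nonzero $t\in\mathbb F_p$.

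Fix such a $t$. Split the rows after the first $m-c$ and the columns after the first $c$:
$$A(t)=\begin{pmatrix}P&U\\Q&V\end{pmatrix}.$$
The block $U$ is square and lower triangular, and all its diagonal entries equal $t$. Therefore
$$\det A(t)=(-1)^{c(m-c)}\,t^{m-c}\det S,\qquad\text{where }S=Q-VU^{-1}P.$$
We do not store the $c\times c$ matrix $S$. We only multiply it by vectors.

Given $\xi\in\mathbb F_p^c$, set $(x_1,\dots,x_c)=\xi$. For $i=1,\dots,m-c$ in turn, compute
$$x_{i+c}=-t^{-1}\sum_{j:\,|j-i|<c}A_{ij}x_j.$$
The first $m-c$ entries of $A(t)x$ vanish by construction. Hence its last $c$ entries form $S\xi$. Both the recurrence and these last entries involve only the $2c$ most recently computed values $x_j$. So we can multiply by $S$ while storing $O(c)$ field elements.

Applying $S$ repeatedly to each unit vector, we compute the traces $\tau_j=\operatorname{tr}S^j$ for $j\in[c]$. Put $\sigma_0=1$. Newton's identities
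$$j\sigma_j=\sum_{i=1}^j(-1)^{i-1}\sigma_{j-i}\tau_i$$
determine $\sigma_1,\dots,\sigma_c$, because $p>c$. Finally, $\det S=\sigma_c$. $\square$

### 4.2 Vertex splitting

**Lemma 4.2.** *Let $A$ be a square matrix over $\mathbb Z[y]$, given with a path decomposition $B_1,\dots,B_q$ of width $k$. In logarithmic space one can output a matrix $A'$ of order $2\sum_t|B_t|$ such that $\det A'=\det A$, and $A'_{ij}=0$ whenever $|i-j|\ge4(k+1)$.*

*Proof.* View $D=I-A$ as a weighted digraph with loops allowed. Expanding the determinant gives
$$\det(I-D)=\sum_{\mathcal C}(-1)^{|\mathcal C|}\operatorname{wt}(\mathcal C).\tag{4}$$
Here $\mathcal C$ ranges over the families of pairwise disjoint directed cycles, and $\operatorname{wt}(\mathcal C)$ is the product of the weights of their arcs.

We construct another weighted digraph $D'$. Suppose that a vertex $v$ lies in the bags $B_f,\dots,B_g$. Replace it by the following directed path, all of whose arcs have weight $1$:
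$$v^-_g\to v^-_{g-1}\to\dots\to v^-_f\to v^+_f\to v^+_{f+1}\to\dots\to v^+_g.$$
For each arc $(u,v)$ of $D$, including the loops, let $B_t$ be the first bag that contains both $u$ and $v$. Add the arc $u^+_t\to v^-_t$ with weight $D_{uv}$.

These added arcs enter the path of $v$ only in its first half, and leave it only from its second half. So every passage through this path uses the middle arc $v^-_f\to v^+_f$, and a family of disjoint cycles passes through it at most once. Conversely, an entering arc and a leaving arc determine a unique passage.

Contracting the paths therefore gives a bijection between the families of disjoint cycles of $D'$ and those of $D$. It preserves the weight and the number of cycles. By (4), the matrix $A'=I-D'$ satisfies $\det A'=\det(I-D)=\det A$.

Order the nodes of $D'$ by the index $t$. At most $2(k+1)$ nodes have the same index, and the indices of the ends of an arc differ by at most one. This gives the band structure. The position of a node and the weight of an arc can be found by scanning the bags. $\square$

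### 4.3 Integer matrices

*Proof of Theorem 1.3.* The polynomial $\det A$ has degree at most $L$. The sum of the absolute values of its coefficients is at most $\prod(1+|\alpha|)\le2^L$, where $\alpha$ ranges over all coefficients in the input.

Apply Lemma 4.2, obtaining a matrix $A'$ of order $m\le2L$. Take the first $L+2$ primes larger than $m+L+1$. They are bounded by a polynomial in $L$, and their product exceeds $2^{L+1}$.

For each such prime $p$ and each nonzero value of $y$ in $\mathbb F_p$, Lemma 4.1 evaluates $\det A'$ in space $O(k\log L)$. By (3) we obtain every coefficient of $\det A$ modulo $p$. We add $2^L$ to make the coefficient nonnegative, recover its binary expansion from the residues, and subtract $2^L$ again. This is a composition of constant depth.

Now let $A$ have integer entries. A nonsingular system $Ax=b$ is solved by Cramer's rule. After replacing column $j$ by $b$, we obtain a valid path decomposition by adding $j$ to every bag.

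For the rank we use a theorem of Mulmuley [28]. Let $B$ be a symmetric $N\times N$ matrix over any field, and let $Y=\operatorname{diag}(1,y,\dots,y^{N-1})$. Then $N-\operatorname{rank}B$ is the largest $j$ such that $\lambda^j$ divides $\det(\lambda I-YB)$.

We apply this to
$$B=\begin{pmatrix}0&A\\A^{\mathsf T}&0\end{pmatrix},$$
whose rank is twice that of $A$. Doubling every vertex in the bags gives a path decomposition for $\lambda I-YB$. The determinant has degree less than $N^2$ in $y$, so the substitution $\lambda=y^{N^2}$ keeps its monomials distinct. We compute its integer coefficients as above, and reduce them modulo the given prime if required. $\square$

*Proof of Corollary 1.5.* The first statement follows by converting the forest of Theorem 1.2(a) into a path decomposition and applying Theorem 1.3. Spanning trees are counted by a principal minor of the Laplacian.

Let $D$ be the adjacency matrix of a loopless digraph on $n$ vertices, and put $\Lambda=nI-D$. The row sums of $D$ are less than $n$, so $\Lambda^{-1}=\sum_{j\ge0}D^j/n^{j+1}$. Thus $t$ is reachable from $s$ if and only if $(\Lambda^{-1})_{st}\ne0$. By Cramer's rule,
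$$t\text{ is reachable from }s\iff\Lambda\text{ with column }s\text{ replaced by }e_t\text{ is nonsingular}.\tag{5}$$
We test this by solving $\Lambda x=e_t$, where $e_t$ is the unit vector.

Every planar graph has an orientation for which the determinant of the skew-symmetric adjacency matrix is the square of the number of perfect matchings [25]. Such an orientation is computable in logarithmic space from a planar embedding [26], and an embedding is computable in logarithmic space [1, 31]. We compute the determinant and take its square root. The last step is possible in uniform $\mathrm{TC}^0$ [24], and hence in logarithmic space. $\square$

## 5 Maximum matching

In this section we prove Theorem 1.4. We have no room to store a matching. Instead we store a short vector from which good matchings can be recovered, and we improve this vector step by step.

**Tutte matrices with few parameters.** Fix a graph $H$ on $V=[n]$, weights $w\colon E(H)\to\{0,\dots,W\}$, and an elimination forest $F$ of depth $d$. A *code* is a vector $z\in[n^3]^d$. It occupies $O(d\log n)$ bits.

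A code defines a skew-symmetric matrix $T_z$ over $\mathbb Z[y]$. For an edge $uv$ whose upper endpoint $u$ has depth $i$, put
$$(T_z)_{uv}=-(T_z)_{vu}=z_i^{\,v}\,y^{w(uv)}.$$
The exponent of $z_i$ is the number $v\in[n]$ of the lower endpoint. All other entries are zero. For $X\subseteq V$, let
$$\rho_z(X)=\deg\operatorname{Pf}T_z[X]=\tfrac12\deg\det T_z[X].$$

If $X$ is the union of disjoint sets with no edges between them, then $T_z[X]$ is block diagonal, and $\rho_z$ is additive over these sets.

The matrix $T_z[X]$ has length $(nW)^{O(1)}$, and it is computable in logarithmic space from $H$, $w$, $F$, $z$ and $X$. The forest gives a path decomposition of width less than $d$. By Theorem 1.3, we can compute $\rho_z(X)$ within the bounds of Theorem 1.4. In this section we call a computation *efficient* if it meets those bounds.

**Decoding and encoding.** The next two lemmas convert codes into matchings and back.

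**Lemma 5.1.** *Given a code $z$ and read-only access to a set $U$ with $\rho_z(U)>-\infty$, one can efficiently output a perfect matching of $H[U]$ of weight at least $\rho_z(U)$.*

*Proof.* We visit the vertices of $F$ in preorder. For each ancestor of the current vertex we store the partner chosen for it, if there is one. This takes $O(d)$ words. At a vertex $u$, let $X_u$ be the set $U\cap F_u$ without the partners of the proper ancestors of $u$. We maintain that $\rho_z(X_u)>-\infty$. For the roots this follows from additivity.

If $u\notin X_u$, we proceed to the children of $u$. If $u\in X_u$, then by (1) there is a neighbor $v\in X_u$ of $u$ with
$$w(uv)+\rho_z(X_u-u-v)\ge\rho_z(X_u).$$
We find the first such $v$, output $uv$, record $v$ as the partner of $u$, and proceed to the children.

In both cases, what remains of $X_u$ is the disjoint union of the sets $X_{u'}$ over the children $u'$ of $u$. There are no edges between these sets, so additivity preserves the invariant. By induction from the leaves, the edges output within $F_u$ form a perfect matching of $H[X_u]$ of weight at least $\rho_z(X_u)$. Summing over the roots completes the proof. $\square$

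**Lemma 5.2.** *Given read-only access to at most $n$ matchings $M_1,\dots,M_q$ of $H$, one can efficiently compute a single code $z$ with $\rho_z(V(M_j))\ge w(M_j)$ for all $j$.*

*Proof.* For a matching $M$, let $M^i$ consist of its edges whose upper endpoint has depth at least $i$, and put $X^i=V(M^i)$. All vertices of $X^i$ have depth at least $i$, so $T_z[X^i]$ depends only on $z_i,\dots,z_d$. We choose $z_d,z_{d-1},\dots,z_1$ in this order, so that each of the given matchings satisfies
$$\rho_z(X^i)\ge w(M^i).\tag{6}$$
For $i=d+1$ both sides are zero, and for $i=1$ this is the required statement.

Suppose that (6) holds for $i+1$, and regard $z_i$ as an indeterminate $\zeta$. Fix one of the matchings $M$. Both $T_z[X^i]$ and $T_z[X^{i+1}]$ are block diagonal, with one possibly empty block for each subtree $F_u$ whose root $u$ has depth $i$. Let $P_u=\operatorname{Pf}T_z[X^{i+1}\cap F_u]$. These polynomials do not involve $\zeta$, and
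$$\sum_u\deg P_u\ge w(M^{i+1}).$$

If $u\notin X^i$, then the two blocks for $u$ coincide. Otherwise $M$ matches $u$ to a descendant $v_0$, and $X^i\cap F_u$ is obtained from $X^{i+1}\cap F_u$ by adding $u$ and $v_0$. In this case, expand the Pfaffian of this block at $u$ using (1). The indeterminate $\zeta$ occurs only in the entries at $u$, and different neighbors of $u$ give different powers of $\zeta$. So the coefficient of $\zeta^{v_0}$ is exactly $\pm y^{w(uv_0)}P_u$. Hence the Pfaffian of the block has degree at least $w(uv_0)+\deg P_u$ in $y$.

Multiplying over the blocks, we see that $\operatorname{Pf}T_z[X^i]$ has degree at least $w(M^i)$ in $y$. Its leading coefficient is a nonzero polynomial in $\zeta$ of degree at most $n^2/2$. Thus each matching excludes at most $n^2/2$ values of $z_i$, and some value in $[n^3]$ satisfies (6) for all of them. We find such a value by trying all candidates. Apart from the evaluation of $\rho_z$, we store only the code and a few counters. $\square$

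**A local criterion for optimality.** The following lemma tells us when to stop. It does not involve the forest.

**Lemma 5.3.** *Let $H$ be a graph on a vertex set $V$ of odd size, with integer edge weights $w$. Let $T$ be a skew-symmetric matrix over $\mathbb Q(y)$ with $T_{uv}=0$ for non-edges and $\deg T_{uv}\le w(uv)$ for edges. Put $\rho(X)=\deg\operatorname{Pf}T[X]$. Suppose that, for every vertex $a$, we have $\rho(V-a)>-\infty$ and*
$$\rho(V-a)\ge w(uv)+\rho(V-a-u-v)\qquad\text{for every edge }uv\text{ of }H-a.\tag{7}$$
*Then, for every $a$, each perfect matching of $H-a$ has weight at most $\rho(V-a)$.*

*Proof.* The matrix $T$ has odd order and every $T[V-a]$ is nonsingular. So the kernel of $T$ is spanned by one vector $x$, and no coordinate of $x$ is zero.

Replace $T_{uv}$ by $x_uT_{uv}x_v$, and $w(uv)$ by $w(uv)+\deg x_u+\deg x_v$. This adds $\sum_{v\in X}\deg x_v$ both to $\rho(X)$ and to the weight of every perfect matching of $H[X]$. Hence neither the assumptions nor the conclusion are affected. We may therefore assume that the kernel is spanned by the all-ones vector $\mathbf1$. The indicator vector of each component of $H$ then lies in the kernel, so $H$ is connected.

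The image of $T$ is the space $\mathcal Z$ of vectors whose coordinates sum to zero. For $f\in\mathcal Z$, let $f^*$ be a solution of $Tf^*=f$. It is unique up to adding a multiple of $\mathbf1$. Thus
$$\langle f,g\rangle=g^{\mathsf T}f^*=(g^*)^{\mathsf T}T^{\mathsf T}f^*$$
is a well-defined skew-symmetric bilinear form on $\mathcal Z$.

For a vertex $a$, let $N_a=T[V-a]^{-1}$. Take column $v$ of $N_a$ and extend it by a zero at $a$. The matrix $T$ maps this vector to a member of $\mathcal Z$ that agrees with $e_v$ outside $a$, that is, to $e_v-e_a$. Therefore
$$\langle e_v-e_a,\,e_u-e_a\rangle=(N_a)_{uv}.\tag{8}$$

**Claim 5.4.** *Let $uv$ be an edge and $f=e_u-e_v$. Then the difference of any two coordinates of $f^*$ has degree at most $-w(uv)$.*

*Proof.* It suffices to bound $f^*_a-f^*_u=\langle f,e_a-e_u\rangle$ for every $a$. For $a\in\{u,v\}$ this is zero. For any other $a$, write $f=(e_u-e_a)-(e_v-e_a)$. By skew-symmetry and (8), the expression equals $(N_a)_{uv}$.

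Jacobi's identity for the minors of an inverse, applied to the principal minor on $\{u,v\}$, gives
$$(N_a)_{uv}^2=\frac{\det T[V-a-u-v]}{\det T[V-a]}.$$
So $\deg(N_a)_{uv}=\rho(V-a-u-v)-\rho(V-a)$, which is at most $-w(uv)$ by (7). ⌟

For an integer $\theta$, let $H_\theta$ be the spanning subgraph of $H$ formed by the edges of weight at least $\theta$.

**Claim 5.5.** *Every component of $H_\theta$ has an odd number of vertices.*

*Proof.* Let $B$ be the vertex set of a component, and fix $b\in B$. For $v\in B-b$, let $p^v$ be the solution of $Tp^v=e_v-e_b$ with $p^v_b=0$. Summing Claim 5.4 along a path from $v$ to $b$ in $H_\theta$ shows that all coordinates of $p^v$ have degree at most $-\theta$.

Let $P$ be the square matrix whose columns are the vectors $p^v$ restricted to $B-b$. The entries of $T$ between $B$ and $V\setminus B$ have degree less than $\theta$. Restricting the equations $Tp^v=e_v-e_b$ to the rows in $B-b$ therefore gives
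$$T[B-b]\,P=I+E,$$
where all entries of $E$ have negative degree. The determinant of $I+E$ is $1$ plus a term of negative degree, so it is nonzero. Thus the skew-symmetric matrix $T[B-b]$ is nonsingular, and $|B|-1$ is even. ⌟

Let $|V|=2k+1$. Take a maximum-weight spanning tree of $H$, with edge weights $\theta_1\ge\dots\ge\theta_{2k}$. We show that, for every perfect matching $M$ of $H-a$,
$$2w(M)\le\sum_{i=1}^{2k}\theta_i\le2\rho(V-a).\tag{9}$$

For the first inequality, let $w_1\ge\dots\ge w_k$ be the weights of the edges of $M$. Fix $j$, and let $B$ range over the components of $H_{w_j}$. This graph contains at least $j$ edges of $M$, so Claim 5.5 gives
$$j\le\sum_B\frac{|B|-1}2.$$
A maximum-weight spanning tree has exactly $\sum_B(|B|-1)$ edges of weight at least $w_j$. Hence $\theta_{2j-1}\ge\theta_{2j}\ge w_j$. Summing over $j$ proves the first inequality.

For the second inequality, let $f_1,\dots,f_{2k}$ be the vectors $e_u-e_v$ of the tree edges, in the same order, and let $\Gamma_{ij}=\langle f_i,f_j\rangle$. These vectors are expressed in the basis $\{e_v-e_a:v\ne a\}$ by the signed incidence matrix of the tree with the row of $a$ removed. That matrix has determinant $\pm1$. By (8),
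$$\det\Gamma=\det N_a=1/\det T[V-a].$$
By Claim 5.4, every entry in row $i$ of $\Gamma$ has degree at most $-\theta_i$. Therefore
$$-2\rho(V-a)=\deg\det\Gamma\le-\sum_i\theta_i.$$
This proves (9), and with it the lemma. $\square$

**The algorithm.** It remains to put the three lemmas together.

*Proof of Theorem 1.4.* Let $G$ be the input graph. We may delete all edges whose weight is not positive.

We construct a graph $H$ from two weighted copies of $G$, writing $v$ and $v'$ for the two copies of a vertex, and one new vertex $r$. For every $v$ we add the edges $vv'$, $rv$ and $rv'$, all of weight zero. In the given forest, replace each vertex $v$ by $v$ with a single child $v'$, which inherits the children of $v$. Then attach all roots below $r$. This is an elimination forest of $H$ of depth $2d+1$. Both constructions take logarithmic space. Let $V=V(H)$.

For every $a\in V$, the graph $H-a$ has an explicit perfect matching $M_a$. For $a=r$, take all the edges $vv'$. For any other $a$, replace the edge at $a$ in this matching by the edge from its other endpoint to $r$. Applying Lemma 5.2 to these $|V|$ matchings, we obtain a code $z$ with $\rho_z(V-a)\ge0$ for all $a$.

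We now repeat the following step. Search for a vertex $a$ and an edge $uv$ of $H-a$ that violate (7) for $T_z$. If there are none, stop. Otherwise, define new matchings as follows:

- $M_a$ consists of $uv$ and the matching that Lemma 5.1 outputs for $z$ and $V-a-u-v$;
- for each $b\ne a$, the matching $M_b$ is the one that Lemma 5.1 outputs for $z$ and $V-b$.

Then $V(M_b)=V-b$ and $w(M_b)\ge\rho_z(V-b)$ for every $b\in V$, and the inequality is strict for $b=a$. Apply Lemma 5.2 to these matchings to obtain a new code, and then overwrite $z$ with it.

The matchings are never stored. Their edges are recomputed from the old code whenever Lemma 5.2 reads them. The new code is stored explicitly, so no iteration ever recomputes an earlier one. Each iteration is thus a composition of constant depth, and it is efficient.

An iteration decreases none of the values $\rho_z(V-b)$, and it increases one of them by at least $1$. Their sum lies between $0$ and $|V|^2W$. Hence there are polynomially many iterations.

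When the loop stops, Lemma 5.3 shows that every perfect matching of $H-r$ has weight at most $\rho_z(V-r)$. So Lemma 5.1, applied to $V-r$, outputs a maximum-weight perfect matching $M$ of $H-r$.

Let $\mathrm{OPT}$ be the maximum weight of a matching of $G$. Two copies of an optimal matching can be completed to a perfect matching of $H-r$ by edges $vv'$, so $w(M)\ge2\,\mathrm{OPT}$. The edges of $M$ inside each copy of $G$ have total weight at most $\mathrm{OPT}$, and its other edges have weight zero. Therefore the edges of $M$ inside the first copy form a maximum-weight matching of $G$, and we output them. $\square$

Composing this algorithm with that of Theorem 1.2(a) proves Theorem 1.1.

## 6 A barrier at the square root

In this section we simulate an arbitrary $N\times N$ matrix by a planar matrix of order $O(N^2)$. The construction uses the familiar way of crossing two wires with three additions.

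*Proof of Theorem 1.6.* By (5), reachability in an $N$-vertex digraph reduces in logarithmic space to the nonsingularity of an $N\times N$ integer matrix $M$ with entries of absolute value at most $N$.

Take an $N\times N$ grid of square cells. Cell $(i,j)$ has a variable $c_{ij}$ at its center. It has variables $x_{i-1,j}$ and $x_{ij}$ at the midpoints of its top and bottom sides, and $s_{i,j-1}$ and $s_{ij}$ at the midpoints of its left and right sides. For each cell we impose three equations:
$$c_{ij}=s_{i,j-1}+x_{i-1,j},\qquad s_{ij}=c_{ij}+(M_{ij}-1)\,x_{i-1,j},\qquad x_{ij}=c_{ij}-s_{i,j-1}.$$
We also require $s_{i0}=0$ and $s_{iN}=0$ for every $i$. This is a homogeneous system with $3N^2+2N$ variables and equally many equations. Let $B$ be its matrix.

The cell equations determine $c_{ij}$, and they imply
$$x_{ij}=x_{i-1,j},\qquad s_{ij}=s_{i,j-1}+M_{ij}\,x_{i-1,j}.$$
Hence the solutions correspond bijectively and linearly to the vectors $(x_{01},\dots,x_{0N})$ in the kernel of $M$. So $B$ is nonsingular if and only if $M$ is.

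Place the three equations of a cell in its upper left, upper right and lower left quarters, respectively. Each equation involves only the center and the two side midpoints that bound its quarter. The boundary equations involve one variable each. Thus the incidence graph between equations and variables is planar. This is exactly the graph of the matrix
$$\begin{pmatrix}0&B\\B^{\mathsf T}&0\end{pmatrix}.$$
This matrix has order $n=6N^2+4N$ and entries of absolute value at most $N+1\le n$. It is computable in logarithmic space, and it is nonsingular if and only if $M$ is. The assumed algorithm therefore decides reachability in polynomial time and space $O(n^{1/2-\delta})=O(N^{1-2\delta})$. $\square$

## 7 Conclusions

We have shown that, in polynomial time, maximum matching and exact linear algebra on minor-free graphs need only slightly more memory than one separator. Two ingredients may be useful elsewhere. The first is the determinant algorithm whose space is linear in the pathwidth, up to a logarithmic factor. The second is the local search that re-encodes its solution after each improvement, so that recomputation never becomes nested.

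Theorem 1.6 concerns general determinants, and it leaves open whether matching is easier.

**Q1.** Can perfect matching in non-bipartite planar graphs be decided in polynomial time and $O(n^{1/2-\delta})$ space for some $\delta>0$?

Our weights appear as exponents of polynomials, so the running time is polynomial in $W$ rather than in $\log W$.

**Q2.** Can Theorem 1.1 be extended to weights written in binary?

For graphs of treewidth $k$ we assume that a decomposition is supplied.

**Q3.** Can a maximum matching be found in polynomial time and $k\log^{O(1)}n$ space without this assumption?

Finally, repeated recomputation makes our polynomials large.

**Q4.** Can the determinant of a planar matrix over a prime field of polynomial size be computed in $\tilde O(\sqrt n)$ space and near-quadratic time?
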